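\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{theorem}{\bf Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{theoremrepeat}{\bf Theorem}
\renewcommand{\thetheoremrepeat}{\Alph{theoremrepeat}}
\newtheorem*{conj}{\bf Transposition conjecture}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{\bf Definition}
\newtheorem{eg}[thm]{\bf Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\pl}{{+}}
\newcommand{\mi}{{-}}

\title{Skew Schur functions and the transposition conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

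\begin{document}

\begin{abstract}
A skew diagram can have the same skew Schur function as its transpose without being equal to it. McNamara and van Willigenburg conjectured that all such diagrams come from one composition construction. We show that this conjecture is false, even if one sets aside the diagrams whose transpose is their rotation. We then prove that it is true for all diagrams containing no $2\times3$ or $3\times2$ rectangle, and for all diagrams whose diagonal lengths form a palindrome. The proofs rest on a bilinear relation extracted from the Jacobi--Trudi determinant.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Deciding when two skew diagrams have the same skew Schur function is a long-standing problem in the theory of symmetric functions. Billera--Thomas--van Willigenburg \cite{BTW} solved it for ribbons. Reiner--Shaw--van Willigenburg \cite{RSW} reduced it to connected diagrams and found several families of coincidences, and McNamara--van Willigenburg \cite{MW} unified these families through a single operation, the composition $D\circ_W E$. The general problem is still open; see \cite[\S3]{CP} for a recent discussion. All diagrams in this paper are connected.

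A basic special case compares a diagram $F$ with its transpose $F^t$. The standard involution $\omega$ on symmetric functions sends $s_F$ to $s_{F^t}$, so this amounts to asking which skew Schur functions are fixed by $\omega$. For a straight shape or a ribbon, this happens only when $F=F^t$. The first examples with $F\neq F^t$ were observed by Stembridge: if $\delta$ is a staircase, then $s_{\delta/\mu}=s_{\delta/\mu^t}$ (see \cite{RSW}).

McNamara and van Willigenburg extended these examples to compositions. Call $D\circ_WE$ a \emph{symmetric composition} if $E^t=E$, $W^t=W$ and $W\neq\varnothing$; the diagram $D$ is arbitrary. In \cite[\S5]{MW} they show, under their standing hypotheses on $E$ and $W$, that a symmetric composition has the same skew Schur function as its transpose, and they conjecture the converse.

\begin{conj}[\cite{MW}]
If $s_F=s_{F^t}$ and $F\neq F^t$, then $F$ is a symmetric composition.
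\end{conj}

In this paper, we disprove the conjecture and establish it for two classes of diagrams. Write $F^*$ for the rotation of $F$ by $180^\circ$, so that $s_F=s_{F^*}$. Our first result is the following.

\begin{theorem}\label{thm:A}
The transposition conjecture is false. There are infinitely many counterexamples $F$ for which $F$, $F^*$, $F^t$ and $(F^t)^*$ are pairwise distinct. One of them is
\[
F=(11,11,11,9,8,8,8,6,4,4,2)/(8,8,7,7,5,5,4,1,1).
\]
\end{theorem}

This diagram has $36$ cells. It is assembled from three copies of the diagram $G=(4,4,4,2)/(1,1)$ in Figure \ref{fig:G}. The diagram $G$ is already a counterexample, for the simple reason that $G^t=G^*$. Theorem \ref{thm:A} shows that the conjecture is not repaired by excluding that possibility.

\begin{figure}[h!]
\centering
\begin{tikzpicture}[scale=.45]
\foreach \x/\y in {0/0,1/0,0/1,1/1,2/1,3/1,1/2,2/2,3/2,1/3,2/3,3/3}
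  \filldraw[fill=gray!30] (\x,\y) rectangle ++(1,1);
\end{tikzpicture}
\hspace{1in}
\begin{tikzpicture}[scale=.3]
\foreach \a/\b/\c in {0/0/30,4/3/5,7/7/30}
 \foreach \x/\y in {0/0,1/0,0/1,1/1,2/1,3/1,1/2,2/2,3/2,1/3,2/3,3/3}
  \filldraw[fill=gray!\c] (\x+\a,\y+\b) rectangle ++(1,1);
\end{tikzpicture}
\caption{The diagram $G$ and the diagram $F$ of Theorem \ref{thm:A}.}
\label{fig:G}
\end{figure}

The counterexamples are easy to verify, and most of the paper is devoted to the positive direction. The \emph{profile} of a diagram is the list of the lengths of its diagonals, read from southwest to northeast. A \emph{thickened strip} (cf.\ \cite{Jin}) is a diagram containing no $2\times3$ or $3\times2$ rectangle, or equivalently, one in which no two consecutive diagonals both have more than one cell. It is obtained from a ribbon by completing any number of pairwise non-adjacent corners to $2\times2$ squares.

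\begin{theorem}\label{thm:B}
Let $F$ be a connected skew diagram.
\begin{enumerate}
\item[(a)] If the profile of $F$ is a palindrome, then $s_F=s_{F^t}$ if and only if $F=F^t$.
\item[(b)] If $F$ is a thickened strip, then $s_F=s_{F^t}$ if and only if $F=F^t$ or $F$ is a symmetric composition $D\circ_WE$ in which $D$ is a ribbon and $W$ is a single cell.
\end{enumerate}
In particular, the transposition conjecture holds in both cases.
\end{theorem}

Both parts extend the case of ribbons, which follows from \cite{BTW}. We do not obtain a classification for arbitrary diagrams. Nor do we decide the main conjecture of \cite{MW}, on general equalities $s_F=s_{F'}$; our examples are consistent with it.

The proof of Theorem \ref{thm:B} uses only the two lowest homogeneous parts of $s_F$, viewed as a polynomial in the complete symmetric functions. They yield a bilinear relation between the coefficients of two power series $uH$ and $vH$, one attached to each end of $F$. For a thickened strip, differentiating this relation in suitable coordinates shows that the exponents occurring in $u/v$ force a periodicity, which is the periodicity of a composition.

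In \S\ref{sec:background}, we encode diagrams by words and recall what we need about compositions. We prove Theorem \ref{thm:A} in \S\ref{sec:A}. In \S\ref{sec:relation}, we derive the bilinear relation, and in \S\ref{sec:strips}, we analyze it for thickened strips. Theorem \ref{thm:B} is proved in \S\ref{sec:B}.

\section{Skew diagrams and compositions}\label{sec:background}

We use English notation for diagrams, and refer to \cite{Mac,EC2} for standard facts about symmetric functions.

\subsection{Diagrams and words}
Number the diagonals of $F$ by $1,\dots,N$ from southwest to northeast. The lengths of consecutive diagonals differ by at most one. When they are equal, the second is the translate of the first by one step east or one step north.

\begin{mydef}
The \emph{word} of $F$ is $w_1\cdots w_{N-1}$, where $w_i$ is $+$ if diagonal $i+1$ is longer than diagonal $i$, is $-$ if it is shorter, and is $\hh$ or $\vv$ if it is the translate to the east or to the north, respectively. We call $+$ and $-$ \emph{signs}, and $\hh$ and $\vv$ \emph{letters}.
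\end{mydef}

This is a form of the code of a skew shape used in \cite{Stanley}. A diagram is determined by its word. A word occurs exactly when its signs form a balanced sequence of parentheses, with $+$ opening and $-$ closing. We write $s_w$ for the skew Schur function of the diagram with word $w$. The thickened strips are the diagrams in whose word each $+$ is immediately followed by a $-$.

The word $w^*$ of $F^*$ is obtained by reversing $w$ and exchanging $+$ with $-$. For $F^t$, one also exchanges $\hh$ with $\vv$. Thus the word of
\[
F^c:=(F^t)^*
\]
is obtained from $w$ by exchanging $\hh$ with $\vv$ and nothing else. As rotation preserves skew Schur functions,
\begin{equation}\label{eq:c}
s_F=s_{F^t}\quad\text{if and only if}\quad s_F=s_{F^c}.
\end{equation}

\begin{eg}\label{eg:words}
The diagram $G$ of Figure \ref{fig:G} has profile $1,2,1,2,3,2,1$ and word $\pl\mi\pl\pl\mi\mi$. The diagram $(4,3,2,1)/(2)$ has word $\vv\pl\mi\hh\vv\hh$.
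\end{eg}

\subsection{Determinantal and product formulas}
Put
\[
A=\{0\}\cup\{i: w_i\in\{+,\vv\}\},\qquad Z=\{i: w_i\in\{-,\vv\}\}\cup\{N\}.
\]
The rows of $F$ begin on the diagonals $a+1$ with $a\in A$, and end on the diagonals $z\in Z$. The Jacobi--Trudi formula therefore reads
\begin{equation}\label{eq:JT}
s_F=\det(h_{z-a})_{a\in A,\,z\in Z},
\end{equation}
where $h_0=1$ and $h_i=0$ for $i<0$.

We also need two product formulas. The first is classical, and the second is an identity of Lascoux--Pragacz type \cite{LP}.

\begin{lem}\label{lem:products}
Let $X$ and $Y$ be words of diagrams, and let $\{a,b\}=\{\hh,\vv\}$. Then
\begin{align}
s_Xs_Y&=s_{X\hh Y}+s_{X\vv Y},\label{eq:concat}\\
s_{X\pl\mi Y}&=h_1\,s_{XabY}-s_{Xa}\,s_{bY}.\label{eq:square}
\end{align}
\end{lem}

\begin{proof}
Fix semistandard fillings of the diagrams of $X$ and $Y$. Let $\alpha$ be the northeasternmost entry of the first, and $\beta$ the southwesternmost entry of the second. The cases $\alpha\le\beta$ and $\alpha>\beta$ give \eqref{eq:concat}.

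The diagram of $X\pl\mi Y$ has two further cells. Their entries are subject only to being at most $m:=\min(\alpha-1,\beta)$ and greater than $m':=\max(\alpha-1,\beta)$, respectively. With $\sigma_j=x_1+\dots+x_j$, they contribute
\[
\sigma_m(h_1-\sigma_{m'})=h_1\sigma_m-\sigma_{\alpha-1}\sigma_\beta.
\]
This gives \eqref{eq:square} for $ab=\vv\hh$, and the other case follows by rotation.
\end{proof}

\subsection{Compositions}\label{sec:comp}
We recall the features of the construction in \cite[\S3]{MW} that we use. The diagram $E$ contains two copies of $W$, one including its southwesternmost cell and one including its northeasternmost cell. The definition of $D\circ_WE$ requires, among other things, that
\begin{enumerate}
\item[(i)] at least one diagonal of $E$ lies strictly between the two copies of $W$, and
\item[(ii)] the complement in $E$ of either copy of $W$ is a connected skew diagram.
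\end{enumerate}
These are Hypotheses II and III of \cite{MW}. If $W$ has $d$ diagonals, then by (i), $E$ has $\ell+d$ diagonals for some $\ell>d$.

The diagram $D\circ_WE$ is a union of copies of $E$, one for each cell of $D$, together with extra copies of $W$ at certain junctions between them. A copy of $E$ coming from the $j$th diagonal of $D$ begins on diagonal $(j-1)\ell+1$, and an extra copy of $W$ lies on the $d$ diagonals shared by two consecutive copies of $E$. The first and last diagonals of $D$ are single cells, so
\begin{enumerate}
\item[(iii)] for $D\neq\varnothing$, the first $\ell$ and the last $\ell$ diagonals of $D\circ_WE$ agree with those of $E$.
\end{enumerate}
By convention, $\varnothing\circ_WE=W$.

The compositions in Theorem \ref{thm:B} have a simple description in terms of words. Suppose that $W$ is a single cell and $E=E^t$. The hypotheses of \cite{MW} then say that the word $e$ of $E$ has length at least two, and begins and ends with a letter. These two letters are different, because $E=E^t$. If $D$ is a ribbon with $m$ cells, then $D\circ_WE$ is obtained by gluing $m$ copies of $E$ along their extreme cells, and then adding a cell in the corner at each junction that corresponds to a vertical step of $D$. This leads to the following definition.

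\begin{mydef}\label{def:periodic}
A word is \emph{of periodic type} if it is obtained as follows. Take the word $e$ of a diagram $E=E^t$, where $e$ begins and ends with a letter. Form the concatenation $e^m$. At some of the $m-1$ junctions, replace the two letters that meet there by $\pl\mi$.
\end{mydef}

Thus $F$ has a word of periodic type if and only if it is a symmetric composition with $D$ a ribbon and $W$ a single cell.

\begin{eg}\label{eg:stair}
The word $\vv\pl\mi\hh\vv\hh$ of Example \ref{eg:words} is of periodic type, with $e=\vv\hh$, $E=(2,1)$ and $m=3$.
\end{eg}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

We first give an obstruction to being a symmetric composition.

\begin{lem}\label{lem:obstruction}
If the profile of $F$ begins with $1,2,1$ and ends with $3,2,1$, then $F\neq F^t$ and $F$ is not a symmetric composition.
\end{lem}

\begin{proof}
Transposition reverses the profile, so $F\neq F^t$. Suppose that $F=D\circ_WE$ is a symmetric composition. Then $D\neq\varnothing$, since $W=W^t$. In the notation of \S\ref{sec:comp}, we have $\ell>d\ge1$. The profile of $E$ is a palindrome, so (iii) rules out $\ell\geq3$.

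Hence $\ell=2$ and $d=1$. Then $E$ has three diagonals, and by (iii) the second has two cells. So $E$ is a $2\times2$ square and $W$ is a single cell. Removing the southwest cell of this square does not leave a skew diagram, which contradicts (ii).
\end{proof}

We now prove the first theorem of the introduction.

\begin{theoremrepeat}
The transposition conjecture is false. There are infinitely many counterexamples $F$ for which $F$, $F^*$, $F^t$ and $(F^t)^*$ are pairwise distinct. One of them is
\[
F=(11,11,11,9,8,8,8,6,4,4,2)/(8,8,7,7,5,5,4,1,1).
\]
\end{theoremrepeat}

\begin{proof}
Let $g$ be any balanced word in the signs alone that begins with $\pl\mi$ and ends with $\mi\mi$. There are infinitely many of these. Let $F$ be the diagram with word $g\,\hh\,g\,\vv\,g$. Since $g$ has no letters, $F^c$ has word $g\,\vv\,g\,\hh\,g$. Two applications of \eqref{eq:concat} give
\[
s_{g\hh g\vv g}=s_g\,s_{g\hh g}-s_{g\hh g\hh g}=s_{g\vv g\hh g}.
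\]
By \eqref{eq:c}, $s_F=s_{F^t}$. By Lemma \ref{lem:obstruction}, $F$ is a counterexample. The diagrams $F$, $F^c$, $F^*$ and $F^t$ have the words
\[
g\,\hh\,g\,\vv\,g,\qquad g\,\vv\,g\,\hh\,g,\qquad g^*\,\vv\,g^*\,\hh\,g^*,\qquad g^*\,\hh\,g^*\,\vv\,g^*.
\]
These are distinct, because $g^*$ begins with $\pl\pl$. The displayed diagram is the case $g=\pl\mi\pl\pl\mi\mi$.
\end{proof}

\begin{rem}
The diagram $G$ with word $g$ satisfies $G^c=G$, so it too is a counterexample, by \eqref{eq:c} and Lemma \ref{lem:obstruction}. All of these examples contain a $3\times3$ square. We do not know whether every counterexample does.
\end{rem}

\section{A bilinear relation}\label{sec:relation}

In this section, $F$ is an arbitrary connected diagram with $N$ diagonals and word $w$. Let $A^\circ$ and $Z^\circ$ be the sets of positions of $+$ and $-$ in $w$. Put
\[
H=\sum_{i\ge1}h_ix^i,\qquad m_{a,z}=[x^{z-a}]H,
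\]
so that $m_{a,z}=0$ unless $z>a$.

The matrix $M^\circ=(m_{a,z})_{a\in A^\circ,\,z\in Z^\circ}$ is invertible over $\QQ(h_1,h_2,\dots)$. Indeed, the $j$th $+$ precedes the $j$th $-$ for every $j$. Hence the substitution $h_i\mapsto h_{i-1}$ turns $\det M^\circ$ into the Jacobi--Trudi determinant of a skew shape (possibly empty or disconnected), which is nonzero. This justifies the next definition.

\begin{mydef}\label{def:uv}
Let
\[
u=1+\sum_{a\in A^\circ}u_ax^a,\qquad v=1+\sum_{z\in Z^\circ}v_{N-z}x^{N-z}
\]
be the unique polynomials of this form for which $\tilde u:=uH$ and $\tilde v:=vH$ satisfy
\[
\tilde u_z=0\quad(z\in Z^\circ),\qquad \tilde v_{N-a}=0\quad(a\in A^\circ).
\]
Here and below, a subscript on a series denotes a coefficient.
\end{mydef}

The polynomials $u$ and $v$ depend only on the profile of $F$, and they do not involve $h_N$. Reversing the profile exchanges them.

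\begin{lem}\label{lem:free}
The elements $u_a$ for $a\in A^\circ$ and $\tilde u_i$ for $i\in\{1,\dots,N\}\setminus Z^\circ$ are algebraically independent over $\QQ$.
\end{lem}

\begin{proof}
There are $N$ of them, and the identity $H=\tilde u/u$ expresses $h_1,\dots,h_N$ as polynomials in them.
\end{proof}

Set $\epsilon_i=1$ if $w_i=\vv$, $\epsilon_i=-1$ if $w_i=\hh$, and $\epsilon_i=0$ if $w_i$ is a sign.

\begin{prop}\label{prop:relation}
If $s_F=s_{F^t}$, then
\begin{equation}\label{eq:relation}
\sum_{i=1}^{N-1}\epsilon_i\,\tilde u_i\,\tilde v_{N-i}=0.
\end{equation}
\end{prop}

\begin{proof}
For a set $S$ of positions of letters, let $\Delta_S$ be the determinant of $(m_{a,z})$ with rows indexed by $\{0\}\cup A^\circ$ followed by $S$, and columns indexed by $Z^\circ\cup\{N\}$ followed by $S$. The entries $h_0=1$ in \eqref{eq:JT} are in the places $(i,i)$ with $w_i=\vv$. Expanding with respect to these entries gives
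\[
\pm s_F=\sum_{S\subseteq\{i:\,w_i=\vv\}}\Delta_S,\qquad
\pm s_{F^c}=\sum_{S\subseteq\{i:\,w_i=\hh\}}\Delta_S.
\]
Give each $h_i$ with $i\geq1$ degree one. Then $\Delta_S$ is homogeneous of degree $1+|A^\circ|+|S|$. Moreover $\Delta_\varnothing\neq0$, since its coefficient of $h_N$ is $\pm\det M^\circ$. If $s_F=s_{F^c}$, the parts of lowest degree show that the two signs agree. The parts of the next degree then give
\begin{equation}\label{eq:first}
\sum_{i:\,\epsilon_i\neq0}\epsilon_i\Delta_{\{i\}}=0.
\end{equation}

In the matrix defining $\Delta_{\{i\}}$, add $u_a$ times row $a$ to row $0$ for each $a\in A^\circ$. Then add $v_{N-z}$ times column $z$ to column $N$ for each $z\in Z^\circ$. With rows ordered as $0,A^\circ,i$ and columns as $Z^\circ,N,i$, the result is
\[
\begin{pmatrix}
0&\tilde u_N&\tilde u_i\\
M^\circ&0&*\\
*&\tilde v_{N-i}&0
\end{pmatrix}.
\]
The variable $h_N$ occurs only in $\tilde u_N$, where it has coefficient $1$. We may therefore specialize $h_N$ so that $\tilde u_N=0$, leaving the other entries unchanged. Then $\Delta_{\{i\}}$ becomes $\pm\tilde u_i\tilde v_{N-i}\det M^\circ$, with a sign independent of $i$, and \eqref{eq:first} becomes \eqref{eq:relation}.
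\end{proof}

\section{Thickened strips and periodicity}\label{sec:strips}

Throughout this section, $F$ is a thickened strip with $s_F=s_{F^t}$ whose profile is not a palindrome. Our goal is to show that the word of $F$ is periodic away from a set of junctions.

\subsection{The relation for a thickened strip}
Let $n=N-1$, let $P\subseteq\{1,\dots,n-1\}$ be the set of positions of $+$, and put
\[
Q=\{n-p:p\in P\},\qquad T=(P\setminus Q)\cup(Q\setminus P).
\]
The signs of $w$ come in disjoint pairs, in positions $p,p+1$ for $p\in P$. The set $Q$ plays the role of $P$ for $F^*$, so $T$ is nonempty. The map $t\mapsto n-t$ preserves $T$ and has no fixed point in $T$. In particular, $n\geq3$.

The matrix $M^\circ$ is triangular with diagonal entries $h_1$, so we may set $h_1=1$. Write $y_j=h_{j+1}$, so that $y_0=1$, and put
\[
Y=\sum_{j\ge0}y_jx^j,\qquad U=uY,\qquad V=vY.
\]
From now on, all series are taken modulo $x^n$, with coefficients in $\QQ[y_1,\dots,y_{n-1}]$. The series $u,v,U,V$ have constant term $1$. For $1\le j\le n-1$, Definition \ref{def:uv} says that
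\begin{equation}\label{eq:supports}
u_j=0\ \ (j\notin P),\qquad U_j=0\ \ (j\in P),\qquad
v_j=0\ \ (j\notin Q),\qquad V_j=0\ \ (j\in Q).
\end{equation}
Up to terms of degree at least two in $y_1,\dots,y_{n-1}$, we have $u_p=-y_p$ for $p\in P$, and $v_q=-y_q$ for $q\in Q$.

Define $f_0,\dots,f_{n-1}$ by
\[
f_j=\epsilon_{j+1}\ \text{ if $w_{j+1}$ is a letter},\qquad
f_{p-1}=-\epsilon_1\ \text{ and }\ f_p=-\epsilon_n\ \text{ for }p\in P.
\]
In all cases, $f_0=\epsilon_1$ and $f_{n-1}=\epsilon_n$. By \eqref{eq:supports}, the product $U_jV_{n-1-j}$ vanishes when $w_{j+1}$ is a sign. Thus \eqref{eq:relation} takes the form
\begin{equation}\label{eq:R}
\sum_{j=0}^{n-1}f_j\,U_j\,V_{n-1-j}=0.
\end{equation}

\begin{lem}\label{lem:f}
We have $\epsilon_1\neq0$. After replacing $F$ by $F^c$ if necessary, the following hold.
\begin{enumerate}
\item[(1)] $f_j\in\{1,-1\}$ and $f_{n-1-j}=-f_j$ for all $j$.
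\item[(2)] $f_j=1$ for $j\in\{0\}\cup P\cup Q$.
\item[(3)] With $\rho_t=\sum_{b=0}^{t-1}f_by_by_{t-1-b}$, we have
\[
\sum_{t\in P\setminus Q}y_{n-t}\,\rho_t=\sum_{t\in Q\setminus P}y_{n-t}\,\rho_t.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Expanding $U=uY$ and $V=vY$ turns \eqref{eq:R} into
\begin{equation}\label{eq:pieces}
\sum_{p<p'}u_p\,\rho(p,p')\,v_{n-p'}=0,\qquad
\rho(p,p'):=\sum_{j=p}^{p'-1}f_j\,y_{j-p}\,y_{p'-1-j},
\end{equation}
where $p\in P\cup\{0\}$ and $p'\in P\cup\{n\}$. If $p'=p+1$, then either $p=0$ and $1\in P$, or $p'=n$ and $n-1\in P$. In these cases $\rho(p,p')$ is $\epsilon_1=0$ or $\epsilon_n=0$, respectively. Otherwise, $\rho(p,p')$ is the sum of $(f_p+f_{p'-1})y_{p'-p-1}$ and a quadratic form in $y_1,\dots,y_{n-1}$.

The linear part of \eqref{eq:pieces} is therefore $(\epsilon_1+\epsilon_n)y_{n-1}$, so $\epsilon_n=-\epsilon_1$. It follows that $f_p=\epsilon_1$ and $f_{p'-1}=-\epsilon_1$ in every term of \eqref{eq:pieces}. Hence every $\rho(p,p')$ is a quadratic form. The quadratic part of \eqref{eq:pieces} now says that $\rho(0,n)=0$, which gives $f_{n-1-j}=-f_j$ for all $j$.

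Suppose that $\epsilon_1=0$. Then the zero set of $f$ is the disjoint union of the pairs $\{p-1,p\}$ for $p\in P$. It is invariant under $j\mapsto n-1-j$, so it is also the disjoint union of the pairs $\{q-1,q\}$ for $q\in Q$. A finite set of integers has at most one partition into consecutive pairs. Thus $P=Q$, a contradiction.

Passing to $F^c$ changes the sign of $f$ and preserves $P$, so we may assume that $\epsilon_1=1$. This proves (1). It also proves (2), since $f_{n-p}=-f_{p-1}=1$ for $p\in P$. Finally, the cubic part of \eqref{eq:pieces} gives
\[
\sum_{p\in P}\bigl(y_{n-p}\,\rho(0,p)+y_p\,\rho(p,n)\bigr)=0.
\]
Here $\rho(0,p)=\rho_p$, and $\rho(p,n)=-\rho_{n-p}$ by (1). This gives (3).
\end{proof}

Exchanging $\hh$ with $\vv$ preserves the class of words of periodic type, so we assume (1)--(3) from now on.

\subsection{The support of $u/v$}
Put
\[
k=u/v=U/V,\qquad \Sigma=\{s\in\{0,\dots,n-1\}:k_s\neq0\}.
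\]
Then $0\in\Sigma$. Also $T\subseteq\Sigma$, because the linear part of $k_t$ is $\pm y_t$ for $t\in T$.

Consider the $n-1$ polynomials $v_j$ for $j\in Q$ and $V_j$ for $j\notin Q$, where $1\le j\le n-1$. They generate $\QQ[y_1,\dots,y_{n-1}]$, since $Y=V/v$, and so they form a system of coordinates. Let $\partial_j$ be the partial derivative with respect to the coordinate of index $j$.

\begin{lem}\label{lem:order}
Let $1\le j\le n-1$. Suppose that $t\le n-1$ is the least integer such that $t-j\in\Sigma$ and exactly one of the conditions $j\in Q$ and $t\in P$ holds. Then the lowest term of $\partial_jk$ has exponent $t$. In particular, $t\in\Sigma$. If there is no such $t$, then $\partial_jk=0$.
\end{lem}

\begin{proof}
Suppose first that $j\notin Q$. Differentiating $u=kv$ and $U=kV$ gives
\begin{equation}\label{eq:diff}
\partial_ju=v\,\partial_jk,\qquad \partial_jU=x^jk+V\,\partial_jk.
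\end{equation}
Assume that $\partial_jk$ is divisible by $x^t$, as it is for $t=1$, and compare coefficients of $x^t$ using \eqref{eq:supports}. If $t\notin P$, the first equation gives $\partial_jk_t=0$. If $t\in P$, the second gives $\partial_jk_t=-k_{t-j}$. The claim follows by induction on $t$.

If $j\in Q$, then $\partial_ju=x^jk+v\,\partial_jk$ and $\partial_jU=V\,\partial_jk$. The same argument applies, with the roles of $P$ and its complement exchanged.
\end{proof}

The next proposition is the main step in the proof.

\begin{prop}\label{prop:minus}
If $s\in\Sigma$ and $i,j\ge0$ satisfy $i+j+s=n-1$, then $f_i+f_j\ge0$.
\end{prop}

\begin{proof}
Choose a counterexample with $s$ minimal, so that $f_i=f_j=-1$. By Lemma \ref{lem:f}(2), $i$ and $j$ are positive and do not lie in $Q$.

If $t\in P$ and $t-j\in\Sigma$, then $f_{n-1-t}=-f_t=-1$, and the minimality of $s$ gives $t-j\geq s$. The same holds with $i$ in place of $j$. By Lemma \ref{lem:order},
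\begin{equation}\label{eq:orders}
x^{j+s}\ \text{ divides }\ \partial_jk,\qquad x^{i+s}\ \text{ divides }\ \partial_ik.
\end{equation}

We claim that $\partial_i\partial_jk=0$. Differentiating \eqref{eq:diff} gives
\[
\partial_i\partial_ju=v\,\partial_i\partial_jk,\qquad
\partial_i\partial_jU=x^j\partial_ik+x^i\partial_jk+V\,\partial_i\partial_jk.
\]
Suppose that $\partial_i\partial_jk\neq0$, and let $t$ be the exponent of its lowest term. By the first equation, $t\in P$. Since $f_{n-1}=-1$, this forces $t<n-1$. By \eqref{eq:orders}, $x^j\partial_ik+x^i\partial_jk$ is divisible by $x^{n-1}$. The second equation then gives $\partial_i\partial_jU_t\neq0$, contrary to $U_t=0$.

Using $U=kV$ and Lemma \ref{lem:f}(1), we rewrite \eqref{eq:R} as
\[
\sum_{a+b+c=n-1}f_c\,k_a\,V_b\,V_c=0.
\]
Apply $\partial_i\partial_j$ to this identity. The terms in which both derivatives fall on $k_a$ vanish, by the claim. The terms in which $\partial_j$ falls on $k_a$ and $\partial_i$ falls on $V_bV_c$ add up to
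\[
\sum_{a=0}^{j+s}(\partial_jk_a)\,(f_i+f_{j+s-a})\,V_{j+s-a}.
\]
By \eqref{eq:orders}, only $a=j+s$ can contribute, and its contribution is zero because $f_i+f_0=0$. The same holds with $i$ and $j$ exchanged. The terms in which both derivatives fall on $V_bV_c$ add up to $(f_i+f_j)k_s=-2k_s$, whether or not $i=j$. Thus $k_s=0$, which contradicts $s\in\Sigma$.
\end{proof}

\subsection{Periodicity}
We now regard $f$ as a function on $\ZZ/n\ZZ$.

\begin{lem}\label{lem:T}
The function $f$ is invariant under translation by every $t\in T$.
\end{lem}

\begin{proof}
Let $t\in T$. Then $n-t\in\Sigma$, so Proposition \ref{prop:minus} gives $f_b+f_{t-1-b}\ge0$ for $0\le b<t$. Hence the following three conditions are equivalent:
\[
\rho_t=0;\qquad f_b+f_{t-1-b}=0\ \text{ for }0\le b<t;\qquad f_0+\dots+f_{t-1}=0.
\]
Let $T_0$ be the set of $t\in T$ for which they fail. By Lemma \ref{lem:f}(1),
\[
f_0+\dots+f_{t-1}=f_0+\dots+f_{n-t-1},
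\]
so $T_0$ is invariant under $t\mapsto n-t$.

Suppose that $T_0$ is nonempty, and let $t$ be its least element. Choose a monomial $y_{n-t}y_by_c$ occurring in $y_{n-t}\rho_t$, where $b+c=t-1$. By Lemma \ref{lem:f}(3), it also occurs in $y_{n-t'}\rho_{t'}$ for some other $t'\in T_0$. Then $n-t'\in\{b,c\}$. So $n-t'$ is an element of $T_0$ smaller than $t$, a contradiction.

Thus $f_b=-f_{t-1-b}=f_{b+n-t}$ for all $t\in T$ and $0\le b<t$. Applying this to both $t$ and $n-t$ proves the lemma.
\end{proof}

\begin{prop}\label{prop:period}
There is a divisor $\ell$ of $n$ such that $T\subseteq\ell\ZZ$, and both $f$ and the set $P\setminus\ell\ZZ$ are invariant under translation by $\ell$ modulo $n$.
\end{prop}

\begin{proof}
Let $\ell_0=\gcd T$. It divides $n$, and it is a period of $f$ by Lemma \ref{lem:T}. Suppose that a period $\ell_r$ of $f$ dividing $n$ has been constructed. If there is an element
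\[
s_r\in\Sigma\quad\text{with}\quad s_r\le n-\ell_r\quad\text{and}\quad \ell_r\nmid s_r,
\]
choose one and put $\ell_{r+1}=\gcd(\ell_r,s_r)$. For $0\le j<\ell_r$ with $f_j=-1$, Proposition \ref{prop:minus} gives $f_{n-1-j-s_r}=1$, that is, $f_{j+s_r}=-1$. So the set of residues modulo $\ell_r$ on which $f=-1$ is invariant under adding $s_r$, and $\ell_{r+1}$ is a period of $f$.

This process stops at a period $\ell$ of $f$ such that $T\subseteq\ell\ZZ$ and
\begin{equation}\label{eq:coarse}
\Sigma\cap\{0,\dots,n-\ell\}\subseteq\ell\ZZ.
\end{equation}
Since $T$ contains two distinct elements with sum $n$, we have $n\ge3\ell$. The set
\[
C:=P\setminus\ell\ZZ=Q\setminus\ell\ZZ
\]
is invariant under $j\mapsto n-j$. We claim that
\begin{equation}\label{eq:C}
j\in C\iff j+s\in C\qquad\text{whenever } s\in\Sigma,\ s\le n-2\ell,\ 0\le j<n-s.
\end{equation}

By \eqref{eq:coarse}, $\ell$ divides $s$, so we may assume that $\ell\nmid j$. Suppose first that $j+s<n-\ell$. If \eqref{eq:C} fails, then exactly one of $j\in Q$ and $j+s\in P$ holds. Lemma \ref{lem:order} then produces $t\le j+s$ such that both $t-j$ and $t$ lie in $\Sigma$. By \eqref{eq:coarse}, $\ell$ divides $j$, a contradiction. Suppose next that $j+s>n-\ell$. Then $j>\ell$, so the first case applies to $n-j-s$ in place of $j$, and the symmetry of $C$ gives \eqref{eq:C}.

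If $\ell\in T$, then \eqref{eq:C} with $s=\ell$ shows that $C$ has period $\ell$. Otherwise, every $t\in T$ satisfies $2\ell\le t\le n-2\ell$. Applying \eqref{eq:C} with $s=t$ and $s=n-t$ shows that $C$ is invariant under translation by $t$ modulo $n$. Hence $C$ has period $\ell_0$.

At each step of the process above, $\ell_r$ is a proper multiple of $\ell$, so $s_r\le n-\ell_r\le n-2\ell$. If $C$ has period $\ell_r$, then \eqref{eq:C} for $s=s_r$ and $0\le j<\ell_r$ shows that it has period $\ell_{r+1}$. By induction, $C$ has period $\ell$.
\end{proof}

\begin{eg}
For the diagram of Example \ref{eg:stair}, we have $n=6$, $P=\{2\}$, $Q=\{4\}$ and $f_j=(-1)^j$. Here
\[
k=\frac{1-y_2x^2}{1-y_4x^4},
\]
so $\Sigma=\{0,2,4\}$ and $\ell=2$. Relation \eqref{eq:R} says that the coefficient of $x^5$ in the even series $u(x)v(x)Y(x)Y(-x)$ is zero.
\end{eg}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

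We now combine the results of \S\ref{sec:relation} and \S\ref{sec:strips}.

\begin{theoremrepeat}
Let $F$ be a connected skew diagram.
\begin{enumerate}
\item[(a)] If the profile of $F$ is a palindrome, then $s_F=s_{F^t}$ if and only if $F=F^t$.
\item[(b)] If $F$ is a thickened strip, then $s_F=s_{F^t}$ if and only if $F=F^t$ or $F$ is a symmetric composition $D\circ_WE$ in which $D$ is a ribbon and $W$ is a single cell.
\end{enumerate}
\end{theoremrepeat}

\begin{proof}[Proof of part (a)]
Suppose that $s_F=s_{F^t}$. As the profile is a palindrome, $u=v$, and the set of positions of letters is invariant under $i\mapsto N-i$. Proposition \ref{prop:relation} gives
\[
\sum_i\epsilon_i\,\tilde u_i\,\tilde u_{N-i}=0.
\]
By Lemma \ref{lem:free}, the $\tilde u_i$ that occur here are algebraically independent. Therefore $\epsilon_{N-i}=-\epsilon_i$ for all $i$. So $F$ and $F^t$ have the same word. The converse is trivial.
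\end{proof}

\begin{proof}[Proof of part (b)]
The ``if'' direction is due to \cite{MW}, and we include a short proof. Let the word of $F$ be of periodic type, built from $e$. Applying \eqref{eq:square} at a replaced junction expresses $s_F$ through $h_1$ and words of periodic type, built from the same $e$, with fewer replaced junctions. By induction, $s_F$ is a polynomial in $h_1$ and the functions $s_{e^j}$ for $j\geq1$. Each $e^j$ is the word of a diagram equal to its transpose. Hence $\omega(s_F)=s_F$.

Conversely, suppose that $s_F=s_{F^t}$ and $F\neq F^t$. By part (a), the profile of $F$ is not a palindrome, so \S\ref{sec:strips} applies. Take $\ell$ as in Proposition \ref{prop:period}, and put $C=P\setminus\ell\ZZ$.

Define a word $w'$ of length $n$ as follows. Put $\pl\mi$ in positions $p,p+1$ for each $p\in C$. In every other position $i$, put $\vv$ if $f_{i-1}=1$ and $\hh$ if $f_{i-1}=-1$. By Proposition \ref{prop:period}, $w'=e^{n/\ell}$ for a word $e$ of length $\ell$. No pair $\pl\mi$ of $w'$ straddles two copies of $e$, so $e$ is the word of a diagram $E$.

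We have $f_{n-1-j}=-f_j$, and $C$ is invariant under $p\mapsto n-p$. Thus $w'$ is unchanged by transposition, and so $E=E^t$. Moreover $\epsilon_1$ and $\epsilon_n$ are nonzero, so neither $1$ nor $n-1$ lies in $P$. Hence $e$ begins and ends with a letter.

Finally, the word of $F$ is obtained from $w'$ by putting $\pl\mi$ in positions $p,p+1$ for each $p\in P\cap\ell\ZZ$. It is therefore of periodic type, and $F$ is a symmetric composition of the stated kind.
\end{proof}

\end{document}
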